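\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sec}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{{\rm d}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Div}{\mathop{\rm div}}

\begin{document}

\title{The dissipation range of viscous flows along particle trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a periodic solution of the Navier-Stokes equation on $\R^d$, $d\ge 2$, with bounded
H\"older seminorm is analytic in the frame of every fluid particle, with radii of analyticity at least
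of the order of the Kolmogorov length and the Kolmogorov time. This establishes the dissipation range
bounds predicted for Lagrangian velocities, whose inertial range counterpart is due to Isett and Chang.
For $C^{1,\beta}$ data the trajectories are analytic in a sector independent of the viscosity.
The proof uses the complexified conjugated heat flow of McOwen and Topalov and a continuous form of
their Lie-Trotter product formula.
\end{abstract}

\section{Introduction}\label{sec:introduction}
An incompressible fluid in $\R^d$, $d\ge 2$, with viscosity $\nu\ge 0$ is governed by
\begin{equation}\label{eq:NS}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u+\nabla p=\nu\Delta u,\quad\Div u=0,\\
u|_{t=0}=u_0 .
\end{array}
\right.
\end{equation}
All fields below, including the pressure, are periodic with respect to $L\Z^d$ for some $L>0$.
Our constants do not depend on $L$, except in Theorem \ref{th:uniform} where $L$ is fixed.
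For a smooth divergence free $u_0$, equation \eqref{eq:NS} has a unique maximal smooth solution on an
interval $[0,T_*)$, and $T_*<\infty$ implies $\int_0^{T_*}\|\dd u\|_\infty\,dt=\infty$
(cf. \cite[Chapter 3]{MB}). A {\em trajectory} is a solution of $\dot x(t)=u(t,x(t))$, and
$D_t:=\partial_t+u\cdot\nabla$ is the derivative along trajectories.

For $0<\alpha<1$ we set
\[
[w]_\alpha:=\sup_{x\ne y}\frac{|w(x)-w(y)|}{|x-y|^\alpha},\qquad
\|w\|_{C^\alpha}:=\|w\|_\infty+[w]_\alpha,\qquad\gamma:=\frac{\alpha}{1-\alpha}.
\]
A bound $[u]_\alpha\le A$ and a viscosity $\nu>0$ determine a length, a time, and a velocity,
\begin{equation}\label{eq:scales}
\eta:=(\nu/A)^{\frac{1}{1+\alpha}},\qquad\tau:=\eta^2/\nu=\eta^{1-\alpha}/A,\qquad u_\eta:=A\eta^\alpha .
\end{equation}
If $\alpha=1/3$ and $A=\varepsilon^{1/3}$, where $\varepsilon$ is the rate of energy dissipation,
these are Kolmogorov's scales: $\eta=(\nu^3/\varepsilon)^{1/4}$ and $\tau=(\nu/\varepsilon)^{1/2}$.

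The phenomenology of turbulence predicts two regimes for the velocity $\dot x$ of a particle
(see \cite[\S 33]{LL}, \cite{MY,Tennekes}). Over times $h\gg\tau$, in the {\em inertial range}, it
fluctuates by $A^{1+\gamma}h^\gamma$. Over times $h\ll\tau$, in the {\em dissipation range}, it is
smooth and its spectrum is cut off at the frequency $1/\tau$, however fast the particle is swept by
the large eddies. Under the hypothesis $\sup_t[u(t)]_\alpha\le A$, the inertial range bound was proved
by Isett \cite{Isett} for $\nu=0$ and recently by Chang \cite{Chang} for $\nu>0$. Their theorems
control the $C^{1+\gamma}$ norm of a trajectory, with a logarithmic loss for integer $\gamma$.
They leave open the cut-off, that is, the question whether trajectories are analytic with radius
comparable to $\tau$. The answer cannot be read off from analyticity at a fixed point of space,
since structures of size $\eta$ pass such a point in the much shorter time $\eta/\|u\|_\infty$.

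We answer this question positively. The basic estimate requires the H\"older bound at one instant only.

\begin{Th}\label{th:main}
For any $0<\alpha<1$ there exist $0<c\le 1$ and $C>0$, depending only on $\alpha$ and $d$, with the
following property. Let $\nu>0$ and let $u_0$ be smooth and divergence free with $[u_0]_\alpha\le A$.
Then $T_*>c\tau$, and for any $0<t_0\le c\tau$ and any trajectory $x(t)$ we have, with
$\ell:=\sqrt{\nu t_0}$:
\begin{itemize}
\item[(i)] The relative velocity $W(t,y):=u(t,x(t)+y)-\dot x(t)$ extends holomorphically to
$\{(t,y)\in\C\times\C^d\,|\,|t-t_0|<t_0/2,\ |y|<\ell/8\}$, where $|W|\le CA\ell^\alpha$.
\item[(ii)] For any integer $k>\gamma$,
$\ |x^{(k+1)}(t_0)|\le CA\ell^\alpha\,k!\,(2/t_0)^k$.
\end{itemize}
\end{Th}

When the H\"older bound persists, we obtain estimates of all orders in Kolmogorov's units.
Denote by $\triangle_h^k$ the $k$-th forward difference in time with step $h$.

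\begin{Th}\label{th:dissipation}
Assume that $0<\alpha<1$, $\nu>0$, and that $u$ is a smooth solution of \eqref{eq:NS} with
$[u(t)]_\alpha\le A$ for $t\in[0,T]$. Then for $\tau\le t\le T$ we have:
\begin{itemize}
\item[(i)] If $k\ge 0$, $n\in\Z^d_{\ge 0}$, and either $n\ne 0$ or $k>\gamma$, then
\begin{equation}\label{eq:all_orders}
\|D_t^k\partial^n u(t)\|_\infty\le C^{k+|n|+1}\,k!\,n!\;u_\eta\,\tau^{-k}\,\eta^{-|n|}.
\end{equation}
\item[(ii)] For any trajectory, any integer $k>\gamma$, and $h>0$ with $t+kh\le T$,
\[
|\triangle_h^k\dot x(t)|\le C_k\,u_\eta\min\big\{(h/\tau)^\gamma,(h/\tau)^k\big\}.
\]
\item[(iii)] If $\theta$ is a smooth solution of $D_t\theta=\mu\Delta\theta$ with any $\mu\ge 0$, then
$\|D_t^k\theta(t)\|_\infty\le C^{k+1}k!\,\tau^{-k}\|\theta(0)\|_\infty$ for all $k\ge 0$.
\end{itemize}
Here $C$ depends only on $\alpha$ and $d$, and $C_k$ depends in addition on $k$.
\end{Th}

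For $\alpha=1/3$, $n=0$, and $k=1$, the right side of \eqref{eq:all_orders} is the Heisenberg-Yaglom
acceleration $\varepsilon^{3/4}\nu^{-1/4}$ (\cite{MY}). The factorial growth in $k$ says that every
trajectory is holomorphic in a complex neighborhood of $[\tau,T]$ of width comparable to $\tau$.
Item (ii) describes the crossover between the two regimes. Its first alternative is a finite difference
form of the bounds of Isett and Chang, without a logarithm for integer $\gamma$.
Item (iii) with $k=1$ identifies Batchelor's length $\sqrt{\mu\tau}$ (\cite{Batchelor}).

The H\"older hypothesis is the one made in \cite{Isett,Chang}. For $d\ge 3$ it is not known to hold
uniformly in $\nu$. For $d=2$ it holds for all times with $\alpha=1-2/q$, $2<q<\infty$, and $A$ a
multiple of the $L^q$ norm of the initial vorticity, since this norm does not increase.
By Remark \ref{rem:sharp}, the time $\tau$ in \eqref{eq:all_orders} cannot be replaced by one of
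larger order. We prove upper bounds only, and do not claim that turbulent flows saturate them.

For more regular data the domain of analyticity does not shrink at all as $\nu\to 0+$. Set
$\Sec:=\{t\in\C\setminus\{0\}\,|\,|\arg t|<\pi/4\}$.

\begin{Th}\label{th:uniform}
Assume that $L=2\pi$, $0<\beta<1$, and that $u_0\in C^{1,\beta}$ is divergence free with
$\|\dd u_0\|_{C^\beta}\le M$. There exist $c,C>0$, depending only on $\beta$ and $d$, such that for any
$\nu\ge 0$ equation \eqref{eq:NS} has a unique solution in $L^\infty(0,c/M;C^{1,\beta})$, and its flow
$\varphi^{(\nu)}$ extends to a holomorphic map
\[
\{t\in\Sec\,|\,|t|<c/M\}\to C^{1,\beta},\qquad t\mapsto\varphi^{(\nu)}(t)-\id,
\]
with $\|\dd\,\partial_t\varphi^{(\nu)}(t)\|_{C^\beta}\le CM$. As $\nu\to 0+$, $\varphi^{(\nu)}$ converges to
$\varphi^{(0)}$ in $C^1$, locally uniformly in this sector.
\end{Th}

For $\nu>0$ the sector cannot be replaced by a disk, since the shear flows
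$(e^{\nu t\Delta}U(x_2),0,\dots,0)$ are generally not analytic at $t=0$.

The three Theorems are proved in Section \ref{sec:main_proofs}. In Kolmogorov's units the viscosity
equals one, but the velocity is controlled only by $|u(x)-u(y)|\le|x-y|^\alpha$ on a torus of
arbitrarily large size, so in effect it grows at infinity. Moreover, the usual energy estimates and
the maximum principle are not available for complex times. McOwen and Topalov \cite{MT} met a similar
obstacle in the viscosity limit of unbounded flows. They split the equation in Lagrangian coordinates
into the Euler vector field and the conjugated heat flow, and controlled the latter by complexifying the
diffeomorphism. We carry this idea over to complex time, where a continuous form of the splitting
(Section \ref{sec:product_formula}, proved in Section \ref{sec:product_proofs}) loses no derivatives.

\medskip

\noindent{\em The conjugated heat flow on H\"older spaces.}
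Fix $0<\alpha,\beta<1$. Let $E$ be the space of complex periodic $C^{1,\beta}$ vector fields, and
consider on it the seminorm and the open set
\[
|w|_E:=[w]_\alpha+\|\dd w\|_{C^\beta},\qquad\B:=\{f\in E\,|\,|f|_E<1/8\}.
\]
Matrices are measured in the operator norm. The seminorm vanishes exactly on the constants. Let
$G_\sigma(z):=(4\pi\sigma)^{-d/2}e^{-z^2/4\sigma}$, where $z^2:=\sum z_j^2$ for $z\in\C^d$, and let
$\PP:=\{(\sigma,\zeta)\in\Sec\times\C^d\,|\,|\sigma||\zeta|^2<2\}$. For $(\sigma,\zeta)\in\PP$,
$f\in\B$, and $\varphi:=\id+f$ define
\begin{equation}\label{eq:S}
\big(S_f(\sigma,\zeta)w\big)(x):=
\int_{\R^d}G_\sigma\big(\varphi(x)-\varphi(y)+\sigma\zeta\big)\,w(y)\det\dd\varphi(y)\,dy .
\end{equation}
For real $\sigma,\zeta,f$ this equals
$\big(e^{\sigma(\Delta+\zeta\cdot\nabla)}(w\circ\varphi^{-1})\big)\circ\varphi$.
We often omit $\zeta$ from the notation, and we let $S_f(0)$ be the identity. The following is our
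analog of \cite[Theorem 1.3]{MT}.

\begin{Th}\label{th:heat}
The map $(\sigma,\zeta,f)\mapsto S_f(\sigma,\zeta)$ is holomorphic from $\PP\times\B$ to $\LL(C^0)$ and
to $\LL(E)$. With a constant depending only on $\alpha$, $\beta$, and $d$,
\begin{equation}\label{eq:S-bounds}
\|S_fw\|_\infty\le C\|w\|_\infty,\quad|S_fw|_E\le C|w|_E,\quad
\|S_fw-w\|_\infty\le C|\sigma|^{\alpha/2}[w]_\alpha .
\end{equation}
\end{Th}

\medskip

\noindent{\em Related work.}
For $\nu=0$, Theorem \ref{th:uniform} is the analyticity of trajectories found by Serfati \cite{Serfati}
and Gamblin \cite{Gamblin}; see also \cite{Shnirelman,FZ,CVW}. For fixed $\nu>0$, analyticity in time
is classical (\cite{Masuda,Giga,DZ}), but the radius given by the theory of bounded solutions is of order
$\nu/\|u\|_\infty^2$. For $\alpha=1/3$ and $A$, $\|u\|_\infty$ of order one, this is $\nu$, whereas
$\tau$ is $\nu^{1/2}$. The smallest length scale has been studied extensively
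(\cite{HKR,DT,GK,Kukavica}), and the purely spatial case $k=0$ of \eqref{eq:all_orders} is close to these
works. Vasseur \cite{Vasseur} used frames moving with the fluid to estimate spatial derivatives.
The closest results on time derivatives are \cite{Isett,Chang}; see \cite{Drivas} for a survey.
We are not aware of an earlier proof of analyticity on the time scale $\tau$, or on a scale independent
of $\nu>0$.

Several of our tools are borrowed. Besides the conjugated heat flow of \cite{MT}, the splitting goes back
to Ebin and Marsden \cite{EM}. Its continuous form is a freezing of coefficients as in \cite{Tanabe},
and Lagrangian coordinates were used for transport-diffusion estimates in \cite{Danchin}.
The complex drift $\zeta$ adapts a device of Gruji\'c and Kukavica \cite{GK}. The comparison with
coarse-grained flows is inspired by \cite{Isett}.

\section{The conjugated heat flow on H\"older spaces}\label{sec:heat}
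Here we prove Theorem \ref{th:heat} and express the pressure through the same kernels.

\subsection{Estimates of the heat flow}
Let $T^m_f=T_f^m(\sigma,\zeta)$ be given by \eqref{eq:S} with $G_\sigma$ replaced by the tensor
$\nabla^mG_\sigma$. Thus $T_f^0=S_f$ and
\begin{equation}\label{eq:chain}
\dd(T^m_fw)=(T^{m+1}_fw)\,\dd\varphi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:heat}]
Since $|\varphi(x)-\varphi(y)-(x-y)|\le|x-y|/8$, Lemma \ref{lem:Gauss} gives
\begin{equation}\label{eq:kernel}
\big|\nabla^mG_\sigma\big(\varphi(x)-\varphi(y)+\sigma\zeta\big)\big|\le
C_m|\sigma|^{-\frac{d+m}{2}}e^{-\frac{|x-y|^2}{12|\sigma|}} .
\end{equation}
This proves the first bound in \eqref{eq:S-bounds}, and shows that $T_f^mw(x)$ is holomorphic in
$(\sigma,\zeta,f)$. Next we claim that
\begin{equation}\label{eq:identities}
S_f1=1,\qquad T^m_f1=0\quad(m\ge 1),\qquad T^1_fw=S_f\big(\dd w\,(\dd\varphi)^{-1}\big).
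\end{equation}
For real $\sigma,\zeta,f$ these follow by changing variables. They extend to the connected set $\PP$
by the identity theorem. They then extend to complex $f$, since the set of $\lambda\in\C$ with
${\rm Re}\,f+\lambda\,{\rm Im}\,f\in\B$ is open, convex, and contains $0$ and $i$.

By \eqref{eq:identities} we may replace $w(y)$ by $w(y)-w(x)$ in the integrals. Hence, for
$\rho\in\{\alpha,\beta\}$ and $m\ge 1$,
\begin{equation}\label{eq:smoothing}
\|S_fw-w\|_\infty\le C|\sigma|^{\rho/2}[w]_\rho,\qquad
\|T^m_fw\|_\infty\le C_m|\sigma|^{(\rho-m)/2}[w]_\rho .
\end{equation}
Using the first inequality for $|x-x'|\ge|\sigma|^{1/2}$, and the second one together with
\eqref{eq:chain} for $|x-x'|\le|\sigma|^{1/2}$, we obtain
\begin{equation}\label{eq:Holder}
[S_fw]_\rho\le C[w]_\rho .
\end{equation}
By \eqref{eq:chain} and \eqref{eq:identities}, $\dd(S_fw)=S_f(\dd w\,(\dd\varphi)^{-1})\,\dd\varphi$.
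The matrices $(\dd\varphi)^{\pm1}$ are bounded in the algebra $C^\beta$, so
$\|\dd(S_fw)\|_{C^\beta}\le C\|\dd w\|_{C^\beta}$. This completes the proof of \eqref{eq:S-bounds}.
Holomorphy in the operator norms follows from Lemma \ref{lem:holomorphy}.
\end{proof}

\subsection{The pressure}
For $f\in\B$ and $v\in E$ set $q:=\tr\big[\dd v\,(\dd\varphi)^{-1}\big]^2$ and $N:=N^0+N^1$, where
\[
N^0(f,v):=-\int_0^1T^1_f(\sigma,0)\,q\,d\sigma
\]
and, with summation over $i,j$,
\[
N^1(f,v)(x):=-\int_1^\infty\!\!\int_{\R^d}(\nabla\partial_i\partial_jG_\sigma)(\varphi(x)-\varphi(y))
\big(v_i(y)-v_i(x)\big)\big(v_j(y)-v_j(x)\big)\,dy\,d\sigma .
\]
The last integral converges by \eqref{eq:kernel}, since $v$ is bounded.

\begin{Lem}\label{lem:pressure}
\begin{itemize}
\item[(i)] Let $u$ be real, smooth, and divergence free, and let $-\Delta p=\tr[\dd u]^2$. If $\varphi$
is real and preserves volume then $N(f,u\circ\varphi)=-\nabla p\circ\varphi$. Moreover,
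$N^1(0,u)=-e^\Delta\nabla p$.
\item[(ii)] The map $N:\B\times E\to E$ is holomorphic and
$|N(f,v)|_E+\|N^0(f,v)\|_\infty\le C|v|_E^2$.
\item[(iii)] For $f,\tilde f\in\B$ and $v,\tilde v\in E$,
\[
\|N^1(f,v)-N^1(\tilde f,\tilde v)\|_\infty\le
C\big([v]_\alpha+[\tilde v]_\alpha\big)\|v-\tilde v\|_\infty+C[\tilde v]_\alpha^2\|f-\tilde f\|_\infty .
\]
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:pressure}]
For any constant vector $b$ we have
$Q:=\tr[\dd u]^2=\partial_i\partial_j\big((u_i-b_i)(u_j-b_j)\big)$, and
$\nabla p=\int_0^\infty\nabla e^{\sigma\Delta}Q\,d\sigma$. Split this integral at $\sigma=1$. In the
second part integrate by parts twice and take $b=u(\varphi(x))$. A change of variables gives (i).

In (ii) we may assume by homogeneity that $|v|_E\le 1$, so that $\|q\|_{C^\beta}\le C$.
By \eqref{eq:chain} and \eqref{eq:smoothing}, $N^0$ and $\int_0^1T^2_fq\,d\sigma$ are bounded, and the
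oscillation of the latter between two points at distance $r$ is at most
\[
C\int_0^1\min\big\{\sigma^{\beta/2-1},\,r\sigma^{(\beta-3)/2}\big\}\,d\sigma\le Cr^\beta .
\]
Hence $\|N^0\|_\infty+\|\dd N^0\|_{C^\beta}\le C$, which also bounds $[N^0]_\alpha$.
To treat $N^1$, set for $\sigma\ge 1$
\[
\Gamma^{m,n}(x):=\int_{\R^d}(\nabla^mG_\sigma)(\varphi(x)-\varphi(y))\otimes(v(y)-v(x))^{\otimes n}\,dy .
\]
By \eqref{eq:kernel}, $|\Gamma^{m,n}|\le C\sigma^{(n\alpha-m)/2}$. The differential $\dd\Gamma^{m,n}$ is
a sum of contractions of $\Gamma^{m+1,n}\otimes\dd\varphi$ and $\Gamma^{m,n-1}\otimes\dd v$.
Since $\alpha<1$, each of $\Gamma^{4,2}$, $\Gamma^{3,1}$, $\Gamma^{5,2}$, $\Gamma^{4,1}$, $\Gamma^{3,0}$ is
bounded by $C\sigma^{(\alpha-3)/2}$. Therefore
\[
\|\Gamma^{3,2}\|_\infty\le C\sigma^{\alpha/2-1},\qquad
\|\dd\Gamma^{3,2}\|_{C^\beta}\le C\sigma^{(\alpha-3)/2}.
\]
The second bound is integrable on $[1,\infty)$ and gives $\|\dd N^1\|_{C^\beta}\le C$. For
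$r=|x-x'|\ge 1$, use the first bound for $\sigma\le r^2$ and the second for $\sigma\ge r^2$ to get
$|N^1(x)-N^1(x')|\le Cr^\alpha$. This proves the estimate in (ii), and holomorphy follows from
Lemma \ref{lem:holomorphy}.

Finally, replacing $v$ by $\tilde v$ changes the inner integral in $N^1$ by at most
$C\sigma^{(\alpha-3)/2}([v]_\alpha+[\tilde v]_\alpha)\|v-\tilde v\|_\infty$. By the mean value theorem on
the convex set $\B$, then replacing $f$ by $\tilde f$ changes it by at most
$C\sigma^{\alpha-2}[\tilde v]_\alpha^2\|f-\tilde f\|_\infty$. Integration over $\sigma\ge 1$ gives (iii).
\end{proof}

Denote by $\dd_fS(\sigma)[h]$ the differential of $f\mapsto S_f(\sigma)$ in the direction $h$, and set
\begin{equation}\label{eq:F}
F(\sigma;f,v):=\dd_fS(\sigma)[v]\,v+S_f(\sigma)N(f,v),\qquad F(0;f,v):=N(f,v).
\end{equation}
This map is holomorphic, quadratic in $v$, and unchanged if constants are added to $f$ or $v$.

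\begin{Coro}\label{coro:F}
Assume that $(\sigma,\zeta)\in\PP$ or $\sigma=0$, and that $|f|_E,|\tilde f|_E\le 1/32$. Then
$|F(\sigma;f,v)|_E\le C|v|_E^2$ and
\begin{equation}\label{eq:F-Lipschitz}
|F(\sigma;f,v)-F(\sigma;\tilde f,\tilde v)|_E\le
C\big(|v|_E+|\tilde v|_E\big)|v-\tilde v|_E+C|v|_E^2|f-\tilde f|_E .
\end{equation}
If $|\sigma|\le 2$ then also
\begin{equation}\label{eq:F-sup}
\|F(\sigma;f,v)-N^1(f,v)\|_\infty\le C|v|_E^2 .
\end{equation}
\end{Coro}

\begin{proof}[Proof of Corollary \ref{coro:F}]
Cauchy's estimate in $f$, applied to the three bounds in \eqref{eq:S-bounds}, shows that for
$|f|_E<1/16$,
\begin{equation}\label{eq:dS}
\begin{gathered}
\|\dd_fS[h]w\|_\infty\le C|h|_E\|w\|_\infty,\qquad|\dd_fS[h]w|_E\le C|h|_E|w|_E,\\
\|\dd_fS[h]w\|_\infty\le C|\sigma|^{\alpha/2}|h|_E[w]_\alpha .
\end{gathered}
\end{equation}
Together with \eqref{eq:S-bounds} and Lemma \ref{lem:pressure}\,(ii), this gives $|F|_E\le C|v|_E^2$ and
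\eqref{eq:F-sup} for such $f$. Polarization in $v$ and one more Cauchy estimate in $f$ give
\eqref{eq:F-Lipschitz}.
\end{proof}

\section{The continuous product formula}\label{sec:product_formula}
We state here the form of the splitting that we need. Two cases are treated at once:
\[
\nu\ge 0\ \text{ and }\ Z:=\{0\},\qquad\text{or}\qquad
\nu=1\ \text{ and }\ Z:=\{\zeta\in\C^d\,|\,|\zeta|<1\}.
\]
Let $u$ be a smooth solution of \eqref{eq:NS}. For real $\zeta\in Z$ the field
$u^\zeta(t,x):=u(t,x+t\zeta)$ solves \eqref{eq:NS} with $\Delta$ replaced by
$\mathcal A:=\Delta+\zeta\cdot\nabla$. Let $\varphi=\id+f$ be the flow of $u^\zeta$ and let
$v:=u^\zeta\circ\varphi$. By Lemma \ref{lem:pressure}\,(i), as long as $f\in\B$,
\begin{equation}\label{eq:Lagrange}
\dot f=v,\qquad\dot v=N(f,v)+\nu\mathcal A_\varphi v,\qquad
\mathcal A_\varphi v:=\big(\mathcal A(v\circ\varphi^{-1})\big)\circ\varphi .
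\end{equation}
The Lie-Trotter scheme of \cite{MT} alternates Euler steps with viscous steps
$(f,v)\mapsto(f,S_f(\nu h)v)$. By the semigroup property, a viscous step does not change the quantity
$S_f(\nu(t-s))v$, where $s$ is the current time and $t$ is the final time. Thus only the Euler steps
contribute to it, and they do so through the bounded map $F$. The corresponding exact identity is
\begin{equation}\label{eq:product}
f(t)=\int_0^tv(s)\,ds,\qquad
v(t)=S_0(\nu t)u_0+\int_0^tF\big(\nu(t-s);f(s),v(s)\big)\,ds .
\end{equation}
It contains no unbounded operator, and it makes sense for complex $t$ if we integrate along the segment
$[0,t]$. Let $\Sigma:=\{t\in\Sec\,|\,|t|<2\}$.

\begin{Prop}\label{prop:existence}
For any $0\le\kappa<1/2$ there exists $0<\delta_0\le 1$, depending only on $\alpha,\beta,\kappa,d$, with
the following property. Let $u_0$ be smooth and divergence free, and assume that for some
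$\delta\le\delta_0$,
\begin{equation}\label{eq:small}
[u_0]_\alpha\le\delta,\qquad|S_0(\nu t,\zeta)u_0|_E\le\delta|t|^{-\kappa}
\quad\text{for}\quad(t,\zeta)\in\Sigma\times Z .
\end{equation}
Then $T_*\ge 2$, and $(f,v)$ extends to a holomorphic map $\Sigma\times Z\to E\times E$ that satisfies
\eqref{eq:product} and
\begin{equation}\label{eq:solution_bound}
|f|_E\le 1/64,\qquad|v|_E\le 2\delta|t|^{-\kappa}.
\end{equation}
If $\nu=0$ and $\kappa=0$, the same holds with $\Sigma$ replaced by the disk $|t|<2$.
\end{Prop}

The bounds \eqref{eq:solution_bound} control only relative velocities. To compare the velocities
themselves we use the following Proposition.

\begin{Prop}\label{prop:comparison}
Let $v$ and $\tilde v$ be given by Proposition \ref{prop:existence} for the data $u_0$ and $\tilde u_0$
with the same $\delta$. The viscosities, which we assume to lie in $[0,1]$, and the values of $\zeta$
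and $\kappa$ may differ. Then, at every $t$ where both are defined,
\[
\|v(t)-\tilde v(t)\|_\infty\le C\big(\delta+\|u_0-\tilde u_0\|_\infty\big),
\]
where $C$ depends only on $\alpha,\beta,d$ and the two values of $\kappa$.
\end{Prop}

\section{Proof of Theorems \ref{th:main}, \ref{th:dissipation}, and \ref{th:uniform}}\label{sec:main_proofs}
We repeatedly change units. If $\ell$ is the new unit of length and $t_0$ the new unit of time, then
velocities are measured in units of $\ell/t_0$, and
\begin{equation}\label{eq:units}
\nu\ \text{ becomes }\ \nu t_0/\ell^2,\qquad A\ \text{ becomes }\ At_0\ell^{\alpha-1}.
\end{equation}
The period changes as well, but our constants do not depend on it. Until the proof of
Theorem \ref{th:uniform} we take $\beta:=\alpha/2$. The first step is to estimate the effect of the
large scales on a particle.

\begin{Lem}\label{lem:large_scales}
There exists $0<A_0\le 1$ such that the following holds if $[u_0]_\alpha\le A\le A_0$. The solution $U$
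of \eqref{eq:NS} with $\nu=0$ and initial data $e^\Delta u_0$ exists on $[0,2)$, where
$[U]_\alpha+\|\dd U\|_\infty\le CA$. The velocity $V(t)$ of any of its trajectories satisfies
\[
|V^{(k)}(t)|\le CA\,k!\qquad\text{for}\quad 0\le t\le 1,\quad k>\gamma .
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:large_scales}]
By \eqref{eq:smoothing} and \eqref{eq:Holder} with $f=0$,
\begin{equation}\label{eq:mollified}
|e^{\sigma\Delta}u_0|_E+\|e^{\sigma\Delta}u_0-u_0\|_\infty\le CA\qquad\text{for}\quad\sigma\in\{1,4\}.
\end{equation}
For small $A_0$, Proposition \ref{prop:existence} applies with $\nu=\kappa=0$ and $\delta=CA$. It gives
the claims on $U=v\circ\varphi^{-1}$, since $\varphi^{-1}$ is $2$-Lipschitz.

Let the trajectory start at $a$. For $j\ge 0$, let $V_j(t)$ be the velocity of the particle that starts
at $a$ in the Euler flow with initial data $e^{4^j\Delta}u_0$. Thus $V_0=V$. Take $2^j$ as the unit of
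length and $T_j:=2^{j(1-\alpha)}$ as the unit of time. By \eqref{eq:units} this does not change $A$, and
the data for $V_j$ and $V_{j+1}$ become the two fields in \eqref{eq:mollified}.
By Propositions \ref{prop:existence} and \ref{prop:comparison}, in the original units $V_j$ and
$V_{j+1}$ are holomorphic for $|t|<2T_j$, where
\[
|V_j-V_{j+1}|\le CA\,2^{j\alpha},\qquad|V_j|\le C\big(A\,2^{j\alpha}+\|u_0\|_\infty\big).
\]
The second bound is obtained by comparison with the zero solution. A point $t\in[0,1]$ lies at distance
at least $T_j$ from the boundary of this disk. By Cauchy's estimate, for $k>\gamma$ we have
$V_j^{(k)}(t)\to 0$ as $j\to\infty$, and hence
\[
|V^{(k)}(t)|\le CA\,k!\sum_{j\ge 0}2^{j(\alpha-(1-\alpha)k)}.
\]
The sum is largest for the least integer $k>\gamma$, and for this $k$ it converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\ell=\sqrt{\nu t_0}$ and $t_0$ as units. By \eqref{eq:scales} and \eqref{eq:units}, the viscosity
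becomes $1$ and $A$ becomes $(t_0/\tau)^{(1+\alpha)/2}$. It therefore suffices to treat the case where
$\nu=t_0=1$ and $A$ is smaller than a constant depending on $\alpha$ and $d$.

Let $w:=S_0(t,\zeta)u_0$ with $t\in\Sigma$ and $|\zeta|<1$. By \eqref{eq:smoothing} and
\eqref{eq:Holder}, $[w]_\alpha\le CA$ and $\|\nabla^mw\|_\infty\le CA|t|^{(\alpha-m)/2}$ for $m=1,2$.
Interpolation gives $|w|_E\le CA|t|^{-\kappa}$ with
\[
\kappa:=\frac{1-\alpha+\beta}{2}=\frac12-\frac{\alpha}{4}.
\]
Hence Proposition \ref{prop:existence} applies with $\delta=CA$, and $T_*\ge 2$. Denote the resulting
maps by $\varphi_\zeta$ and $v_\zeta$, and let $a:=x(0)$. Then $x(t)=\varphi_0(t,a)$ and
$\dot x(t)=v_0(t,a)$. For real $t$ and $\zeta$,
\begin{equation}\label{eq:sampling}
v_\zeta(t,a)=u\big(t,x(t)+t(\zeta+R(t,\zeta))\big),\qquad
R(t,\zeta):=\int_0^1(v_\zeta-v_0)(\lambda t,a)\,d\lambda .
\end{equation}
The function $R$ is holomorphic on $\Sigma\times Z$. By Proposition \ref{prop:comparison},
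$|v_\zeta-v_0|\le CA$, so for small $A$ we have $|R|\le 1/8$. Cauchy's estimate then gives
$|\dd_\zeta R|\le 1/4$ for $|\zeta|\le 1/2$.

The disk $|t-1|<1/2$ lies in $\Sigma$. For such $t$ and for $|y|<1/8$, the map
$\zeta\mapsto y/t-R(t,\zeta)$ is a contraction of the ball $|\zeta|\le 1/2$ into itself. Its fixed point
$\zeta(t,y)$ is holomorphic, and it is real for real $(t,y)$. By \eqref{eq:sampling},
\[
W(t,y)=v_{\zeta(t,y)}(t,a)-v_0(t,a)
\]
for real $(t,y)$. The right side is holomorphic and bounded by $CA$. This proves (i).

Let $V$ be the velocity of the trajectory starting at $a$ in Lemma \ref{lem:large_scales}.
By \eqref{eq:mollified} and Proposition \ref{prop:comparison}, $|\dot x-V|\le CA$ on $\Sigma$. Hence
$|(\dot x-V)^{(k)}(1)|\le CA\,k!\,2^k$, and (ii) follows from Lemma \ref{lem:large_scales}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dissipation}]
(i) Apply Theorem \ref{th:main} with initial time $t-c\tau$ and $t_0=c\tau$, so that $\ell=\sqrt c\,\eta$.
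Every point lies on a trajectory. Along it, $D_t^k\partial^nu=\partial_t^k\partial_y^nW|_{y=0}$ for
$n\ne 0$, and $D_t^ku=x^{(k+1)}$. Thus \eqref{eq:all_orders} follows from Theorem \ref{th:main} and
Cauchy's estimate.

(ii) For $h\le\tau$ this follows from (i), because $|\triangle_h^k\dot x|\le h^k\sup|x^{(k+1)}|$.
Let $h\ge\tau$. Move the initial time to $t$, take $kh$ as the unit of time, and choose the unit of
length $\ell$ by $Akh\,\ell^{\alpha-1}=A_0$. Then $\ell\ge\eta$, so in the new units $A=A_0$ and
$\nu\le 1$. It suffices to show that $|\triangle^k_{1/k}\dot x(0)|\le C_k$, since the unit of velocity
is a multiple, depending on $k$, of $A^{1+\gamma}h^\gamma=u_\eta(h/\tau)^\gamma$.

Let $U$ be as in Lemma \ref{lem:large_scales}, and let a bar denote the action of $e^\Delta$.
The terms $u-\bar u$, $\dd\bar u$, and $\nu\Delta\bar u$ are bounded by \eqref{eq:smoothing}, and
(cf. \cite{CET})
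\[
\overline{u\cdot\nabla u}(x)-u(x)\cdot\nabla\bar u(x)=
\int_{\R^d}\big(\nabla G_1(x-y)\cdot(u(y)-u(x))\big)(u(y)-u(x))\,dy=O(1).
\]
By Lemma \ref{lem:pressure}\,(i) it follows that
$\bar u_t+\bar u\cdot\nabla\bar u=N^1(0,u)+O(1)$ on $[0,1]$. The same holds for $U$.
Subtracting and using Lemma \ref{lem:pressure}\,(iii), we see that $w:=\bar u-\bar U$ satisfies
\[
|w_t+\bar u\cdot\nabla w|\le C(1+\|w\|_\infty),\qquad\|w(0)\|_\infty\le C .
\]
Gronwall's inequality along the flow of $\bar u$ gives $\|w\|_\infty\le C$, and so
$\|u-U\|_\infty\le C$ on $[0,1]$. Since $\|\dd U\|_\infty\le C$, the trajectories of $u$ and $U$ that
start at $x(0)$ stay at a bounded distance, and therefore $|\dot x-V|\le C$. By
Lemma \ref{lem:large_scales}, $|\triangle^k_{1/k}\dot x(0)|\le 2^kC+k^{-k}\sup|V^{(k)}|\le C_k$.

(iii) We may assume that $\mu>0$. By the maximum principle $\|\theta\|_\infty$ does not increase, so we
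may move the initial time to $t-c\tau$ and use the units in the proof of Theorem \ref{th:main}, with
$\zeta=0$. As in the derivation of \eqref{eq:product} in Section \ref{sec:product_proofs}, the function
$g:=\theta\circ\varphi$ satisfies
\[
g(t)=S_0(\mu t)g(0)+\int_0^t\dd_{f(s)}S\big(\mu(t-s)\big)[v(s)]\,g(s)\,ds .
\]
By the first bound in \eqref{eq:dS} and by \eqref{eq:solution_bound}, the integral operator has norm at
most $CA\le 1/2$, for every $\mu$. This holds both on bounded holomorphic maps $\Sigma\to C^0$ and on
bounded continuous maps $(0,t_1]\to C^0$, $t_1<2$. Hence $g$ extends holomorphically to $\Sigma$ with
$\|g\|_\infty\le C\|g(0)\|_\infty$, and Cauchy's estimate at $t=1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniform}]
Take $\alpha=\beta$. Since $L=2\pi$, we have $|u_0|_E\le CM$. Assume first that $u_0$ is smooth, and take
$c/(2M)$ as the unit of time. By Theorem \ref{th:heat}, for small $c$ the condition \eqref{eq:small}
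holds with $\kappa=0$ and $Z=\{0\}$, whatever the viscosity. Proposition \ref{prop:existence} gives the
extension and the bound. The mean of $v$ equals that of $u_0$ for real $t$, and hence for all $t$.
So $v$ is bounded in the full $C^{1,\beta}$ norm, uniformly in $\nu$.

Two solutions with Lipschitz constants at most $CM$ and viscosities $\nu,\tilde\nu$ satisfy the energy
inequality
\[
\frac{d}{dt}\|u-\tilde u\|_{L^2}^2\le CM\|u-\tilde u\|_{L^2}^2+C|\nu-\tilde\nu|M^2 .
\]
This gives uniqueness. It also shows that the solutions converge in $L^2$ when we mollify
$u_0\in C^{1,\beta}$, or when $\nu\to 0+$. By the Lipschitz bound, the solutions and their flows then
converge uniformly for real times. Vitali's theorem gives convergence in $C^0$, locally uniformly in the
sector, and interpolation gives convergence in $C^1$. The limits inherit the bounds, and they are
holomorphic with values in $C^{1,\beta}$ by Lemma \ref{lem:holomorphy}.
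\end{proof}

\begin{Rem}\label{rem:sharp}
The field $u=e^{-2t}(\sin x_1\cos x_2,-\cos x_1\sin x_2,0,\dots,0)$ solves \eqref{eq:NS} with $\nu=1$.
The particle that starts at $(\pi/2,0,\dots,0)$ has velocity
\[
\dot x_1(t)=\frac{e^{-2t}}{\cosh\big((1-e^{-2t})/2\big)},
\]
which has a pole where $e^{-2t}=1-i\pi$. For integer $\lambda\ge 1$, the field
$\lambda^{-\alpha}u(\lambda^{1-\alpha}t,\lambda x)$ solves \eqref{eq:NS} on the same torus, with the same
$A$ and with $\nu=\lambda^{-1-\alpha}$. One of its trajectories has a singularity at distance $C\tau$ from
$t=\tau$, with $C$ independent of $\lambda$. Hence the radius $\tau$ in \eqref{eq:all_orders} is optimal
up to a constant factor.
\end{Rem}

\section{Proof of the product formula}\label{sec:product_proofs}
We first verify that the real solution satisfies \eqref{eq:product} as long as $f\in\B$. For $\nu=0$ this
is \eqref{eq:Lagrange}. For $\nu>0$ we have
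$\partial_\sigma S_f(\sigma)v=S_f(\sigma)\mathcal A_\varphi v$, so \eqref{eq:Lagrange} and \eqref{eq:F}
give, for $0<s<t$,
\[
\frac{d}{ds}\Big(S_{f(s)}\big(\nu(t-s)\big)v(s)\Big)
=\dd_fS[v]v+S_f(\dot v-\nu\mathcal A_\varphi v)=F\big(\nu(t-s);f(s),v(s)\big).
\]
The differentiated expression equals $S_0(\nu t)u_0$ at $s=0$, and by \eqref{eq:S-bounds} it tends to
$v(t)$ as $s\to t$. Integration gives \eqref{eq:product}.

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Since $F$ does not see constants, we first solve \eqref{eq:product} modulo constants. Let $X$ be the
Banach space of holomorphic maps $v:\Sigma\times Z\to E/\C^d$ with finite norm
$\|v\|_X:=\sup|t|^\kappa|v(t,\zeta)|_E$. For $\|v\|_X\le 2\delta$ set
$f(t):=t\int_0^1v(\lambda t)\,d\lambda$. Then $|f|_E\le C\|v\|_X\le 1/64$ if $\delta_0$ is small. Define
\[
(\Phi v)(t):=S_0(\nu t)u_0+t\int_0^1F\big(\nu(1-\lambda)t;f(\lambda t),v(\lambda t)\big)\,d\lambda .
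\]
For $\nu>0$ we have $(\nu(1-\lambda)t,\zeta)\in\PP$. The integrand is holomorphic in $(t,\zeta)$, and by
Corollary \ref{coro:F} its seminorm is at most $C\delta^2|\lambda t|^{-2\kappa}$. Since $2\kappa<1$, we
conclude that $\Phi v\in X$ and that, on the ball $\|v\|_X\le 2\delta$,
\[
\|\Phi v\|_X\le\delta+C\delta^2,\qquad\|\Phi v-\Phi\tilde v\|_X\le C\delta\|v-\tilde v\|_X .
\]
For small $\delta_0$, the map $\Phi$ therefore has a fixed point in this ball. The formula for $\Phi v$
lifts it to a holomorphic $E$-valued solution $(f,v)$ of \eqref{eq:product}. Here we use that
$\|F\|_\infty\le C_L|v|_E^2$, as one sees by taking $v$ of mean zero in \eqref{eq:F}. In particular,
$\|v\|_\infty$ is bounded on $\Sigma\times Z$. If $\nu=\kappa=0$, the same argument works on the disk.

It remains to identify $(f,v)$, for real $t$ and $\zeta$, with the pair $(\tilde f,\tilde v)$ that comes
from the smooth solution. Let $t_1<\min\{2,T_*\}$ be such that $|\tilde f|_E\le 1/32$ on $[0,t_1]$.
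Both pairs satisfy \eqref{eq:product} there, so $m(t):=\sup_{0<s\le t}|v(s)-\tilde v(s)|_E$ is finite.
By \eqref{eq:F-Lipschitz},
\[
m(t)\le K\int_0^ts^{-2\kappa}m(s)\,ds,
\]
where $K$ depends on the smooth solution. Hence $m=0$, and then \eqref{eq:product} shows that
$v=\tilde v$ on $(0,t_1]$. In particular $|\tilde f|_E\le 1/64$ there. By continuity, the two pairs
coincide up to the time $\min\{2,T_*\}$. On this interval $\|\dd u\|_\infty\le 2|v|_E\le 4\delta t^{-\kappa}$
is integrable, and so $T_*\ge 2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
Let $\kappa$ be the larger of the two exponents. Since $|\nu t|\le 2$, it follows from
\eqref{eq:S-bounds}, \eqref{eq:F-sup}, \eqref{eq:product}, and \eqref{eq:solution_bound} that
\[
\Big\|v(t)-u_0-\int_0^tN^1\big(f(s),v(s)\big)\,ds\Big\|_\infty\le C\delta,
\]
and likewise for $\tilde v$. Fix a ray from the origin, and let $m(r)$ be the supremum of
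$\|v(s)-\tilde v(s)\|_\infty$ over the points of the ray with $0<|s|\le r$. This is finite, and
$\|f(s)-\tilde f(s)\|_\infty\le 2m(|s|)$. By Lemma \ref{lem:pressure}\,(iii),
\[
m(r)\le\|u_0-\tilde u_0\|_\infty+C\delta+C\int_0^rs^{-2\kappa}m(s)\,ds .
\]
The claim follows from Gronwall's inequality.
\end{proof}

\appendix

\section{Auxiliary results}\label{sec:appendix}
The first Lemma is a variant of \cite[Lemma 2.1]{MT} that allows a complex drift.

\begin{Lem}\label{lem:Gauss}
Let $(\sigma,\zeta)\in\PP$, $\xi\in\R^d$, and $z\in\C^d$ with $|z-\xi|\le|\xi|/8$. Then
\[
|\nabla^mG_\sigma(z+\sigma\zeta)|\le C_m|\sigma|^{-\frac{d+m}{2}}e^{-\frac{|\xi|^2}{12|\sigma|}}.
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:Gauss}]
We have $|z^2-|\xi|^2|\le\frac{17}{64}|\xi|^2$ and $\cos(\pi/4)-\frac{17}{64}>0.44$. Hence
${\rm Re}(z^2/\sigma)\ge 0.44\,|\xi|^2/|\sigma|$. Since $|\sigma||\zeta|^2<2$, Young's inequality gives
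$|2z\cdot\zeta+\sigma\zeta^2|\le 0.04\,|\xi|^2/|\sigma|+C$. Therefore
\[
\big|e^{-(z+\sigma\zeta)^2/4\sigma}\big|\le Ce^{-|\xi|^2/10|\sigma|}.
\]
Taking $m$ derivatives produces the factor $\sigma^{-m/2}$ and a polynomial in
$(z+\sigma\zeta)/\sqrt\sigma$. This vector has length at most $C(1+|\xi|/\sqrt{|\sigma|})$, so the
polynomial is absorbed by the exponential.
\end{proof}

The following criterion is standard (cf. \cite[Chapter III]{Kato}).

\begin{Lem}\label{lem:holomorphy}
Let $H$ be a locally bounded map from an open set in a complex Banach space to a complex Banach space
$Y$. Assume that $\Lambda\subseteq Y^*$ satisfies $\|y\|=\sup_{\lambda\in\Lambda}|\lambda(y)|$ for all
$y\in Y$, and that $\lambda\circ H$ is holomorphic for every $\lambda\in\Lambda$. Then $H$ is holomorphic.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:holomorphy}]
On any complex line, Cauchy's formula for $\lambda\circ H$ shows that the difference quotients of $H$
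form a Cauchy family, uniformly in $\lambda\in\Lambda$. So $H$ is holomorphic along lines. Being locally
bounded, it is holomorphic.
\end{proof}

We apply the Lemma to $C^0$ and $C^{1,\beta}$, with $\Lambda$ made of finite combinations of point values
of a function and of its differential, and to the spaces of bounded operators on them, with the
functionals $T\mapsto\lambda(Tw)$, $\|w\|\le 1$.

\end{document}
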